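\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\tmu{{\mu^{\times}}}
\def\htmu{{\widehat{\mu}^{\times}}}
\def\hW{{\widehat W}}
\def\eps{{\varepsilon}}
\def\bM{{\mathbf M}}
\def\cT{{\mathcal T}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}

\begin{document}

\title[The spectrum of the uniform multiplicative exponent]{The spectrum of the uniform exponent of multiplicative $p$-adic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an irrational $p$-adic number $\xi$, let $\htmu(\xi)$ be the supremum of the $w$ such that
$$
0<|xy|^{1/2}\le X,\quad |y\xi-x|_p\le X^{-w}
$$
is solvable in integers for all large $X$. Bugeaud and Schleischitz proved that $\htmu(\xi)\le(5+\sqrt5)/2$. We determine the set of all values of $\htmu$. It consists of the interval $[2,19/6]$ and of the exponents of an explicit family of infinite products, which accounts for every $\xi$ with $\htmu(\xi)>19/6$. This set is a dense subset of $[2,7/2]$, but it has measure zero above $13/4$ and is countable above $10/3$. We also compute the Hausdorff dimension of every level set of $\htmu$, and we find the joint spectrum of the classical and multiplicative irrationality exponents.
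\end{abstract}

\maketitle

\section{Introduction}

The numerator and the denominator of a good rational approximation to a nonzero real number have comparable sizes. This fails in the field $\mathbb Q_p$ of $p$-adic numbers, so that measuring $x/y$ by $\max\{|x|,|y|\}$ or by $|xy|^{1/2}$ leads to different exponents. The second point of view is related to the $p$-adic Littlewood conjecture \cite{BaBu}. The corresponding exponents were introduced by Bugeaud and Schleischitz \cite{BS}.

\begin{definition}
Let $p$ be a prime and let $\xi\in\mathbb Q_p$ be irrational. We denote by $\tmu(\xi)$ (resp., $\htmu(\xi)$) the supremum of the real numbers $w$ such that
\begin{equation}\label{def}
0<|xy|^{1/2}\le X,\quad |y\xi-x|_p\le X^{-w}
\end{equation}
is solvable in integers $x,y$, not necessarily coprime, for an unbounded set of $X$ (resp., for all large $X$). The exponent $\mu(\xi)$ is defined like $\tmu(\xi)$, with $\max\{|x|,|y|\}$ in place of $|xy|^{1/2}$.
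\end{definition}

The spectrum of an exponent is the set of its values. We recall from \cite[Sections 1 and 2]{BS} that
\begin{equation}\label{triv}
2\le\mu(\xi)\le\tmu(\xi)\le2\mu(\xi),\qquad 2\le\htmu(\xi)\le\tmu(\xi),
\end{equation}
that $\tmu=2$ almost everywhere, that the set where $\tmu=\infty$ has Hausdorff dimension zero, and that $\htmu(\sum_j p^{j!})=3$. Theorem 3.1 of \cite{BS} asserts that
\begin{equation}\label{BSmain}
\htmu\le3+\frac2{\tmu-2},\qquad \tmu\ge(\htmu)^2-3\htmu+3,\qquad \htmu\le\frac{5+\sqrt5}2 .
\end{equation}
That paper leaves open whether these bounds are attained, and even whether $\htmu$ can exceed $3$. Bugeaud \cite{Bu} later expressed $\tmu$ and $\htmu$ by means of continued fractions of rational numbers and computed them for a Thue--Morse number.

We show that the numbers with a large uniform exponent can be listed completely, and we deduce the exact spectrum of $\htmu$. These results are stated in Section 2. In Section 3 we state the solution of the dimension problem raised in \cite{BS} and confirm the conjecture made there on the pair $(\mu,\tmu)$. The remaining sections contain the proofs, which are elementary.

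\section{On the spectrum of $\htmu$}

We first describe the products which occur.

\begin{definition}\label{adm}
A sequence of monomials $\bM=(M_k)_{k\ge0}$ is admissible if $M_0=Z$ and, for each $k\ge1$, one of the following holds:

{\rm(R1)} $M_k=M_{k-1}^{m_k}$ for some integer $m_k\ge2$;

{\rm(R2)} $k\ge2$, $M_{k-1}=M_{k-2}^2$ and $M_k=-M_{k-2}^3$.
\end{definition}

For such a sequence, put $n_k=\deg M_k$ and
$$
F_k(Z)=\prod_{i=0}^{k-1}\bigl(1-M_i(Z)\bigr)^{(-1)^{i+1}} .
$$
Let $\ell_k$ be the sum of the degrees of the numerator and the denominator of $F_k$ in lowest terms, and let $d_k=|\deg F_k|=n_{k-1}-n_{k-2}+\dots\pm n_0$.

Let $\cT$ be the set of rational numbers $t$ with $|t|_p<1<|t|$. For $t=a/b\in\cT$ in lowest terms, with $b\ge1$, put
$$
\Pi(\bM,t)=\lim_{k\to\infty}F_k(t)\in\mathbb Z_p,\qquad H_k=\ell_k\log|a|+d_k\log b,
$$
$$
\hW(\bM,t)=1+\liminf_{k\to\infty}\frac{2n_k\log|t|_p^{-1}-H_k}{H_{k+1}},\qquad
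W(\bM,t)=\limsup_{k\to\infty}\frac{2n_k\log|t|_p^{-1}}{H_k}.
$$
Our main result is the following.

\begin{theorem}\label{main}
{\rm(i)} If $\htmu(\xi)>19/6$, then $\xi$ or $1/\xi$ is a rational multiple of $\Pi(\bM,t)$, for some admissible $\bM$ and some $t\in\cT$ with $\hW(\bM,t)=\htmu(\xi)$.

{\rm(ii)} Conversely, if $\hW(\bM,t)>3$, then $\Pi=\Pi(\bM,t)$ is irrational and satisfies $\htmu(\Pi)=\hW(\bM,t)$ and $\tmu(\Pi)=W(\bM,t)$.

{\rm(iii)} The spectrum of $\htmu$ is equal to
$$
[2,19/6]\ \cup\ \{\hW(\bM,t):\ \bM\text{ admissible},\ t\in\cT,\ \hW(\bM,t)>19/6\}.
$$
\end{theorem}

The formulas simplify when only (R1) is used. Then $F_k$ or $1/F_k$ is a polynomial, so $\ell_k=d_k$. As $d_{k+1}=n_k-d_k$, the quotients $\beta_k=d_k/n_k$ satisfy
\begin{equation}\label{beta}
\beta_0=0,\qquad \beta_k=(1-\beta_{k-1})/m_k .
\end{equation}
Put $\beta=\liminf\beta_k$ and $\theta=\theta(t)=\log|t|_p^{-1}/\log|ab|$. We have $\hW\le2$ if $\theta\le1/2$, and otherwise
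\begin{equation}\label{reg}
W=\frac{2\theta}{\beta},\qquad \hW=2+\frac{2\theta-1}{1-\beta}.
\end{equation}
Let $\cB$ be the set of the values of $\beta$ for all sequences of integers $m_k\ge2$. The values of $\theta$ form the countable dense subset
$$
\Theta=\Bigl\{\frac{\log p^n}{\log(cp^n)}:\ n\ge1,\ c\ge1,\ p\nmid c\Bigr\}
$$
of $(0,1]$. The next corollary replaces the inequalities \eqref{BSmain} by an exact description in the upper range.

\begin{corollary}\label{joint}
The pairs $(\tmu(\xi),\htmu(\xi))$ with $\htmu(\xi)>(7+\sqrt7)/3=3.215\ldots$ are exactly the pairs \eqref{reg} with $\theta\in\Theta$, $\beta\in\cB$ and $\hW>(7+\sqrt7)/3$. The part of the spectrum of $\htmu$ above $13/4$ has Lebesgue measure zero.
\end{corollary}

\begin{corollary}\label{top}
We have $\htmu(\xi)>10/3$ if and only if $\xi$ is a nonzero rational multiple of
$$
\prod_{k\ge0}\bigl(1+t^{4^k}\bigr)
$$
for some $t\in\cT$ with $\theta(t)>17/18$. In this case $\htmu(\xi)=3\theta(t)+1/2$ and $\tmu(\xi)=6\theta(t)$. The spectrum of $\htmu$ is a dense subset of $[2,7/2]$ which contains $7/2$ and is countable above $10/3$.
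\end{corollary}

In particular, the spectrum is not an interval. By the Gelfond--Schneider theorem, it contains no algebraic number strictly between $10/3$ and $7/2$.

The threshold $19/6$ in Theorem \ref{main}(i) is what is needed to determine the spectrum. We do not know how far it can be lowered.

\begin{problem}
Classify the $p$-adic numbers $\xi$ with $3<\htmu(\xi)\le19/6$.
\end{problem}

\section{Level sets of $\htmu$ and the joint spectrum of $\mu$ and $\tmu$}

Let $\dim$ stand for Hausdorff dimension. The next theorem solves \cite[Problem 3.4]{BS}.

\begin{theorem}\label{dim}
For $2<w\le3$, we have
$$
\dim\{\xi:\htmu(\xi)\ge w\}=\dim\{\xi:\htmu(\xi)=w\}=D(w),
$$
where
$$
D(w)=\biggl(\frac{\sqrt2-\sqrt{(w-1)(w-2)}}{w}\biggr)^2 .
$$
In particular, both sets have dimension $0$ for every $w\ge3$.
\end{theorem}

The dimension is $1$ at $w=2$, whereas $D(w)$ tends to $1/2$ as $w$ decreases to $2$. For the lower bound we prescribe blocks of zero digits, as Bugeaud and Liao \cite{BuLi} did for expansions of real numbers.

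Finally, \cite[Theorem 2.3]{BS} shows that the pairs $(\mu,\tmu)$ allowed by \eqref{triv} occur when $\tmu>5+\sqrt{17}$. Its authors expected this restriction to be unnecessary, and this is the case.

\begin{theorem}\label{pair}
For all real numbers $u,v$ with $2\le u\le v\le2u$, there exists an irrational $\xi\in\mathbb Z_p$ with $\mu(\xi)=u$ and $\tmu(\xi)=v$.
\end{theorem}

\section{Preparatory results}

The exponents do not change when $\xi$ is inverted or multiplied by a nonzero rational number. We therefore assume that $|\xi|_p=1$. For a nonzero rational number $q=x/y$ in lowest terms, put
$$
h(q)=\log|xy|,\qquad \gamma(q)=-\log|y\xi-x|_p,\qquad E(q)=2\gamma(q)-h(q).
$$
We have $h(qq')\le h(q)+h(q')$ and $|\log|q||\le h(q)=h(1/q)$. If $\gamma(q)>0$, then $p\nmid xy$.

If two linearly independent integer pairs satisfy $|y\xi-x|_p,\,|y'\xi-x'|_p\le e^{-\gamma}$, then their determinant has $p$-adic absolute value at most $e^{-\gamma}$. Thus
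\begin{equation}\label{det}
2\max\{|xy'|,|x'y|\}\ge e^{\gamma}.
\end{equation}
For $q\ne q'$, this can be written as
\begin{equation}\label{det2}
\bigl|\log|q/q'|\bigr|\ge2\min\{\gamma(q),\gamma(q')\}-h(q)-h(q')-\log4 .
\end{equation}

Let $H\ge h(q)$. Among the multiples $(mx,my)$ with $0<m^2|xy|\le e^H$, the largest value of $-\log|my\xi-mx|_p$ is $(E(q)+H)/2+O(1)$. Hence, with $\cE(H)=\max\{E(q):h(q)\le H\}$, we have
$$
\htmu(\xi)=1+\liminf_{H\to\infty}\cE(H)/H,\qquad \tmu(\xi)=1+\limsup_{H\to\infty}\cE(H)/H .
$$
Let $h_1<h_2<\cdots$ be the points where $\cE$ jumps. Choose $q_k$ with $h(q_k)=h_k$ and $E(q_k)=\cE(h_k)$, and put $\gamma_k=\gamma(q_k)$. We call the $q_k$ the best approximations to $\xi$; compare \cite[Section 8]{BS} and \cite[Section 3]{Bu}. The sequence $(\gamma_k)$ is strictly increasing, and
\begin{equation}\label{exp}
\htmu(\xi)=1+\liminf_{k\to\infty}\frac{2\gamma_k-h_k}{h_{k+1}},\qquad
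\tmu(\xi)=\limsup_{k\to\infty}\frac{2\gamma_k}{h_k}.
\end{equation}

\begin{lemma}\label{three}
Let $\eps>0$. For large $H$, at most two rational numbers $q$ satisfy $h(q)\le H$ and $E(q)\ge(2+\eps)H$.
\end{lemma}

\begin{proof}
Three such numbers give pairwise independent integer pairs $(x_i,y_i)$ with $0<|x_iy_i|\le e^H$ and $|y_i\xi-x_i|_p\ll e^{-(3+\eps)H/2}$. Order them so that $|x_1/y_1|\ge|x_2/y_2|\ge|x_3/y_3|$. Then \eqref{det} gives
$e^{(3+\eps)H}\ll|x_1y_2|\,|x_2y_3|\le e^{3H}$.
\end{proof}

\begin{lemma}\label{count}
Let $\zeta$ be a $p$-adic unit, $n\ge1$ and $H\ge1$. There are $\ll H(1+e^Hp^{-n})$ rational numbers $q$ with $h(q)\le H$ and $|q-\zeta|_p\le p^{-n}$.
\end{lemma}

\begin{proof}
The pairs $(x,y)$ in question lie in a lattice of determinant $p^n$, and in the union of $O(H)$ rectangles of area $O(e^H)$ centered at the origin. In each rectangle, either the lattice points lie on one line through the origin, or their number is $O(e^Hp^{-n})$.
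\end{proof}

\begin{lemma}\label{height}
For admissible $\bM$ and $t\in\cT$, we have $h(F_k(t))\sim H_k\asymp n_{k-1}$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Since $n_{i+1}\ge3n_i/2$, we have $n_{k-1}/3\le d_k\le\ell_k\le3n_{k-1}$ and $k\ll\log n_{k-1}$. Write $F_k=\pm\prod_d\Phi_d^{e_d}$ with cyclotomic polynomials $\Phi_d$. Then $|e_d|\le k$, and each $d$ which occurs divides some $2n_i$ with $i<k$. So only $n_{k-1}^{o(1)}$ values of $d$ occur.

The integers $b^{\varphi(d)}\Phi_d(t)$ are prime to $ab$. By the M\"obius product formula for $\Phi_d$, their absolute values are $\asymp|a|^{\varphi(d)}$, with constants depending only on $t$. For $d\ne d'$, a common divisor of two of them divides $dd'$, as one sees by differentiating the multiple $Z^{dd'}-1$ of $\Phi_d\Phi_{d'}$. Hence
$$
h(F_k(t))=\sum_d|e_d|\varphi(d)\log|a|+d_k\log b+O\bigl(n_{k-1}^{1/2}\bigr)=H_k+O\bigl(n_{k-1}^{1/2}\bigr).\qedhere
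$$
\end{proof}

\section{An auxiliary result}\label{aux}

In this section and the next one, we assume that $\htmu(\xi)>19/6$ and that $k$ is large. For quantities depending on $k$, we write
\begin{itemize}
\item $U\lesssim V$ if $U\le V+O(1)$, and $U\simeq V$ if $U=V+O(1)$;
\item $U\prec V$ if $U\le V-\eta h_k$ for some $\eta>0$.
\end{itemize}
The number $\eta$ and the implied constants do not depend on $k$. By \eqref{exp},
\begin{equation}\label{H1}
6h_k+13h_{k+1}\prec12\gamma_k .
\end{equation}
With $\sigma_k=h_k+h_{k+1}-\gamma_k$, this takes the two equivalent forms
\begin{equation}\label{H2}
12\sigma_k\prec6h_k-h_{k+1},\qquad \gamma_k-\sigma_k\succ\tfrac76h_{k+1}.
\end{equation}
By \eqref{det2}, we get $|\log|q_k/q_{k+1}||\succ\frac76h_{k+1}$. Hence $h_{k+1}<6h_k$, and the signs of $\log|q_k|$ alternate, as in \cite[Theorem 3.3]{BS}.

Let $r_k=X_k/Y_k$, in lowest terms, be the one of $q_k$ and $1/q_k$ which has absolute value greater than $1$. Our object of study is
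$$
t_k=1-r_kr_{k+1}=\frac{c_k\pi_k}{Y_kY_{k+1}},
$$
where $\pi_k=e^{\gamma_k}$ is a power of $p$ and $c_k$ is an integer prime to $p$. Note that $\log|t_k|\succ h_{k+1}$. Put
$$
A_k=\log|X_k|,\quad B_k=\log|Y_k|,\quad C_k=\log|c_k|,\quad \tau_k=h(t_k)-\gamma_k .
$$
These numbers are non-negative, $A_k>B_k$, $h_k=A_k+B_k$, and
\begin{equation}\label{ABC}
A_k+A_{k+1}\simeq\gamma_k+C_k,\qquad \tau_k\lesssim\sigma_k\simeq C_k+B_k+B_{k+1}.
\end{equation}

The integer $X_{k+2}Y_k-X_kY_{k+2}$ is a nonzero multiple of $\pi_k$. By \eqref{ABC} and \eqref{H2},
$$
A_k+B_{k+2}-\gamma_k\lesssim\sigma_k+\sigma_{k+1}-h_{k+1}\prec0 .
$$
So its second term is negligible, and
\begin{equation}\label{G0}
\log|X_{k+2}Y_k-X_kY_{k+2}|\simeq A_{k+2}+B_k\gtrsim\gamma_k .
\end{equation}
We combine this with \eqref{H1}. We also combine it, at the index $k-1$, with \eqref{H2} and \eqref{ABC}. This gives
\begin{gather}
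A_{k+2}\succ\tfrac{13}{12}h_{k+1}+\tfrac12(A_k-B_k),\label{G1}\\
A_{k+1}\succ\tfrac76h_k+B_k .\label{G2}
\end{gather}
It follows that $12B_k\lesssim12\sigma_{k-1}\prec\frac{36}7A_k-h_k$ and that $12(\gamma_k-4\sigma_k)\succ17h_{k+1}-18h_k\succ0$. Thus
\begin{equation}\label{G3}
A_k\succ3B_k,\qquad \gamma_k\succ4\sigma_k .
\end{equation}

Call $k$ \emph{regular} if $t_k=t_{k-1}^m$ for some integer $m$ (necessarily $m\ge2$), and \emph{irregular} otherwise. At an irregular index, dividing $t_k$ by a suitable power of $t_{k-1}$ produces a new rational approximation to $\xi^{\pm1}$. The next lemma compares it with the earlier best approximations.

\smallskip
\noindent\emph{Convention.} When an irregular index $k$ is under discussion, the subscripts $k-3$, $k-2$, $k-1$, $k$, $k+1$ are abbreviated to $-1$, $0$, $1$, $2$, $3$.

\begin{lemma}\label{key}
Let $k$ be a large irregular index. Put $g=\gcd(c_1,Y_1Y_2)$ and $G=\log g$, so that $\tau_1\simeq\sigma_1-2G$. There exist an integer $j$ with $1\le j\le5$ and nonzero integers $P,Q$ with $p\nmid Q$ and
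$$
P/Q=(1-t_2t_1^{-j})/r_2,
$$
such that the real numbers
$$
x=\log|P|,\quad y=\log|Q|,\quad N=\gamma_2-j\gamma_1,\quad z=N-x-y,\quad \omega=\sigma_1+(j-1)\tau_1
$$
have the following properties.

{\rm(a)} We have $N\ge0$, $x\ge B_2$, $y\ge C_1$ and
$$
z\simeq\gamma_2-h_3-\omega,\quad y+z\lesssim A_2,\quad z+G+B_2\lesssim A_1,\quad z+2G\lesssim h_1 .
$$

{\rm(b)} We have $12z+13\omega-j\gamma_1\succ6h_2+x+y$.

{\rm(c)} We have $h_3\succ\frac76jh_2+y$ and $h_2<\frac52h_1$. If $j\le2$, then $h_2<\frac73h_1$.

{\rm(d)} At least one of the following holds:
\begin{itemize}
\item[(I)] $t_2=t_1^j(1-r_2/r_0)$;
\item[(II)] $x+z\lesssim A_1$ and $y+z\lesssim A_0$;
\item[(III)] $y\gtrsim\gamma_0-\sigma_0$;
\item[(IV)] $z\lesssim\sigma_0$;
\item[(V)] $z\lesssim\sigma_1$ and $N>\gamma_1$.
\end{itemize}

{\rm(e)} If $j=1$ or $13\tau_1\le\gamma_1$, then {\rm(I)} or {\rm(II)} holds, and
\begin{equation}\label{star}
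12z+14\sigma_1\succ7h_2+h_1+x+y .
\end{equation}
\end{lemma}

\begin{proof}
For $i\ge0$, put $u_i=(1-t_2t_1^{-i})/r_2$ and $N_i=\gamma_2-i\gamma_1$. Since $k$ is irregular, no $u_i$ vanishes. We have
$$
u_0=r_3,\qquad u_{i+1}=(u_i-r_1)/t_1,\qquad |u_i-1/r_2|_p=e^{-N_i}.
$$
We construct successively representations $u_i=P_i/Q_i$, for $i\ge1$, with $N_i\ge0$, $Y_2\mid P_i$, $c_1\mid Q_i$ and $p\nmid Q_i$. Start with
$$
P_1=Y_2(X_3Y_1-X_1Y_3)/\pi_1,\qquad Q_1=c_1Y_3 .
$$
The integer $\Delta_i=P_iY_1-Q_iX_1$ is nonzero, because $u_{i+1}\ne0$. It is divisible by $g$. Since $|r_1-1/r_2|_p=e^{-\gamma_1}$, it is also divisible by the power $e^{\min\{N_i,\gamma_1\}}$ of $p$. As long as $N_i\ge\gamma_1$ and $|P_iY_1|\ge2|Q_iX_1|$, we continue with
$$
P_{i+1}=Y_2\Delta_i/(g\pi_1),\qquad Q_{i+1}=c_1Q_i/g .
$$
Let $j$ be the index at which the process stops, and put $(P,Q)=(P_j,Q_j)$. As $\gamma_2\ll\gamma_1$, the index $j$ is bounded. By \eqref{G0} and the construction,
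$$
x\simeq A_3-j\gamma_1+j(B_1+B_2)-(j-1)G,\qquad y=B_3+jC_1-(j-1)G .
$$
Adding these relations gives
\begin{equation}\label{h3}
h_3\simeq j\gamma_1-\omega+x+y,
\end{equation}
that is, $z\simeq\gamma_2-h_3-\omega$. Since $G\le B_1+B_2$, we also get $y+z=N-x\lesssim\gamma_2-A_3\lesssim A_2$.

We now use $\log|\Delta_j|\ge G+\min\{N,\gamma_1\}$. The process can stop in three ways.
\begin{itemize}
\item[(S1)] $|PY_1|<2|QX_1|$ and $N\le\gamma_1$. Then $y+A_1\gtrsim G+N$, so $x+z+G\lesssim A_1$.
\item[(S2)] $|PY_1|<2|QX_1|$ and $N>\gamma_1$. Then $y\gtrsim G+\gamma_1-A_1\simeq G+A_2-C_1$, so $z+G\lesssim C_1$.
\item[(S3)] $|PY_1|\ge2|QX_1|$ and $N<\gamma_1$. Then $x+B_1\gtrsim G+N$, so $z+G\lesssim B_1$.
\end{itemize}
As $x\ge B_2$ and $\sigma_1\prec h_1/2<A_1$, we have $z+G+B_2\lesssim A_1$ in each case. Hence $z+2G\lesssim h_1$, and (a) is proved.

By \eqref{H1}, we have $12(z+\omega)\succ6h_2+h_3$. With \eqref{h3}, this gives (b).

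From \eqref{h3}, \eqref{H2} and $\omega\lesssim j\sigma_1$, we obtain $h_3\succ\frac76jh_2+y$. As $h_3<6h_2$, this shows that $j\le5$. Furthermore,
$$
12h_1+j(6h_1-h_2)\succ12(z+\omega)\succ\bigl(6+\tfrac76j\bigr)h_2 ,
$$
so $h_2/h_1<36(j+2)/(13j+36)$. This bound increases with $j$. It equals $72/31<7/3$ for $j=2$, and $252/101<5/2$ for $j=5$. This proves (c).

For (d), note that (S2) implies (V) and that (S3) implies (IV). Assume (S1). The integer $PX_0-QY_0$ is divisible by $e^{\min\{N,\gamma_0\}}$. If it vanishes, we have (I). Otherwise,
$$
\max\{x+A_0,\ y+B_0\}\gtrsim\min\{N,\gamma_0\}.
$$
If $x+A_0\gtrsim N$, we get (II). If $y+B_0\gtrsim N$, we get (IV). If $y+B_0\gtrsim\gamma_0$, we get (III). Finally, if $x\gtrsim\gamma_0-A_0\simeq A_1-C_0$, then $z\lesssim C_0$ by (S1), and (IV) holds.

Under the assumption of (e), we have $13\omega-j\gamma_1\le13\sigma_1-\gamma_1=14\sigma_1-h_1-h_2$. Thus (b) gives \eqref{star}. By \eqref{H2}, it follows that
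\begin{equation}\label{Z}
72z+36h_1\succ49h_2+6(x+y).
\end{equation}
We use this to exclude the last three alternatives.

Since $h_2\gtrsim y+z$ and $z\lesssim h_1$, it gives $55y\prec59h_1$. But (III) implies $y\succ\frac76h_1$, so (III) fails.

By \eqref{G1} and \eqref{G3}, we have $h_2\succ\frac{13}{12}h_1+\frac14h_0$, so \eqref{Z} gives $72z\succ17h_1+12h_0$. As $72\sigma_0\prec36h_0-6h_1$, (IV) would imply $23h_1\prec24h_0$, contrary to \eqref{G2}.

In case (V), we have $x+y\gtrsim\gamma_1-\sigma_1\succ\frac76h_2$ and $72z\prec36h_1-6h_2$. Then \eqref{Z} gives $72h_1\succ62h_2$, again contrary to \eqref{G2}.
\end{proof}

\section{Proof of the first assertion of Theorem \ref{main}}

We keep the assumptions and the notation of Section \ref{aux}. The labels (a)--(e) and (I)--(V) refer to Lemma \ref{key}.

\begin{lemma}\label{inf}
There are infinitely many regular indices.
\end{lemma}

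\begin{proof}
Assume that every large index is irregular. By (c), we have $h_{k+1}<\frac52h_k$ for all large $k$, and thus always $j\le2$. Applying (c) again, we get $h_{k+1}<\frac73h_k$ for all large $k$, and thus always $j=1$. By (e), one of (I) and (II) holds at every large index.

Put $L_k=\log|t_k|\simeq\log|r_kr_{k+1}|$. Alternative (I) gives $L_2-L_1\lesssim\max\{0,L_1-L_0\}$. If it held for all large $k$, we would have $L_k=O(k^2)$, whereas $L_k\succ h_{k+1}$ grows exponentially by \eqref{G2}. So (II) holds for arbitrarily large $k$. We show that this is impossible.

In \eqref{star}, we bound one half of $14\sigma_1$ by means of $\sigma_1\lesssim y+B_1+B_2$, and the other half by \eqref{H2}. This gives
$$
12z+6y-x\succ\tfrac{91}{12}A_2-\tfrac52h_1-7B_1 .
$$
Write $\frac{91}{12}=\frac{32}5+\frac{71}{60}$, and estimate the two corresponding multiples of $A_2$ by \eqref{G1} and \eqref{G2}, respectively. The right-hand side then exceeds
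$\frac{2093}{360}A_1-\frac1{360}B_1+\frac{16}5(A_0-B_0)$. Hence
\begin{equation}\label{M}
60z+30y\succ29A_1+16(A_0-B_0)+5x .
\end{equation}

The integer $PY_{-1}-QX_{-1}$ is divisible by $e^{\min\{N,\gamma_{-1}\}}$. If it is nonzero, then
$$
\max\{x+B_{-1},\ y+A_{-1}\}\gtrsim\min\{N,\gamma_{-1}\}.
$$
If the minimum is $N$, this yields $z\lesssim A_{-1}$. If $y\gtrsim\gamma_{-1}-A_{-1}\simeq A_0-C_{-1}$, then (II) yields $z\lesssim C_{-1}\lesssim A_{-1}$. We are therefore left with three cases.

\smallskip
\underline{Case 1}: $z\lesssim A_{-1}$. By (II), the left-hand side of \eqref{M} is $\lesssim30A_0+30A_{-1}$. By \eqref{G1}, its right-hand side exceeds $47A_0+14(A_{-1}-B_{-1})$. So $17A_0\prec16h_{-1}$, contrary to \eqref{G2}.

\smallskip
\underline{Case 2}: $x\gtrsim\gamma_{-1}-B_{-1}$. Then $x\succ h_0$ by \eqref{H2}. But \eqref{M} and (II) give $34x\prec31z+30y\lesssim31A_0$, a contradiction.

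\smallskip
\underline{Case 3}: $P/Q=r_{-1}$. Then $N=\gamma_{-1}$, $x\ge A_{-1}$ and $y\ge B_{-1}$. Since $z=N-x-y$ and $A_1\gtrsim\gamma_{-1}-B_{-1}$, we deduce from \eqref{M} that
$$
31\gamma_{-1}\succ65A_{-1}+B_{-1}+16(A_0-B_0).
$$
By \eqref{ABC} and \eqref{G3}, this gives
\begin{equation}\label{c3}
15h_0+B_0\succ34A_{-1}+B_{-1}+31C_{-1}\ge\tfrac{103}4(h_{-1}+C_{-1}).
\end{equation}
On the other hand, (a) at the irregular index $k-2$ gives $\gamma_0-h_1-\sigma_{-1}+B_0\lesssim A_{-1}$. With \eqref{ABC}, \eqref{H1} and \eqref{G2}, we get
$$
h_{-1}+C_{-1}\gtrsim\gamma_0-h_1\succ\tfrac12h_0+\tfrac1{12}h_1\succ\tfrac{43}{72}h_0+\tfrac1{12}B_0 .
$$
As $\frac{103}4\cdot\frac{43}{72}>15$ and $\frac{103}{48}>1$, this contradicts \eqref{c3}.
\end{proof}

\begin{lemma}\label{after}
Let $k$ be a large irregular index such that $k-1$ is regular. Then $t_1=t_0^2$, the index $k+1$ is regular, and one of the following holds:
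\begin{gather}
t_2=-t_0^3\quad\text{and}\quad h_1+h_3\gtrsim\gamma_2;\label{good}\\
\tau_2/\gamma_2<1/13<\tau_1/\gamma_1 .\label{bad}
\end{gather}
\end{lemma}

\begin{proof}
Write $t_1=t_0^m$. By (c) and \eqref{H2}, we have $\frac72h_1>h_1+h_2\gtrsim\gamma_1=m\gamma_0\succ\frac76mh_1$, so $m=2$. Thus $\gamma_1=2\gamma_0$, $\tau_1=2\tau_0$ and $r_2=r_0(1+t_0)$. The last relation gives $h_2\lesssim h_0+\gamma_0+\sigma_0$, that is, $\sigma_1\lesssim2\sigma_0$. By \eqref{H2}, we then have
\begin{equation}\label{sq}
7h_1\prec6\gamma_0-3\sigma_1,\qquad 7h_2\prec12\gamma_0-6\sigma_1,\qquad h_1+h_2=2\gamma_0+\sigma_1 .
\end{equation}
In particular, $4\sigma_1\prec\gamma_0$.

\smallskip
\underline{Case 1}: (I) does not hold. Suppose for the moment that $j\le2$ or $13\tau_1\le\gamma_1$. Then
$$
13\omega-j\gamma_1\lesssim\max\{13\sigma_1-2\gamma_0,\ 26\sigma_1-4\gamma_0\}\le\gamma_0+6\sigma_1 .
$$
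So (b) and \eqref{sq} give $12z+6h_1\succ11\gamma_0$. By \eqref{H1} and \eqref{G2}, we get $12z\succ\frac{11}2h_0+\frac{71}{12}h_1\succ12h_0$. Since $\sigma_1\lesssim2\sigma_0\prec h_0$, this excludes (II), (IV) and (V).

In view of (d) and (e), we conclude that $13\tau_1>\gamma_1$, and that either $j\ge3$, or $j=2$ and (III) holds. In the latter situation, $y\succ\frac34\gamma_0\succ\frac7{16}h_2$ by \eqref{G3} and \eqref{sq}. In both situations, (c) gives
$$
h_3/h_2>\tfrac73+\tfrac7{16}>\tfrac{36}{13}>\tfrac52 .
$$
By (c) at the next index, $k+1$ is regular. Moreover, \eqref{H1} and \eqref{H2} give $12(13\sigma_2-\gamma_2)\prec72h_2-26h_3<0$. Thus \eqref{bad} holds.

\smallskip
\underline{Case 2}: (I) holds. Then $t_2=-t_0^{2j+1}$. With $t_0=a/b$ in lowest terms,
$$
\frac{r_3}{r_1}=\frac{1-t_2}{1-t_1}=\frac{a^{2j}-a^{2j-1}b+\dots+b^{2j}}{(b-a)b^{2j-1}},
$$
and this fraction is reduced. As $|t_0|$ is large and $\log|a|\ge\gamma_0$, we get
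\begin{equation}\label{h13}
h_1+h_3\ge h(r_3/r_1)\gtrsim2j\log|a|+h(t_0)\ge\gamma_2+\tau_0 .
\end{equation}
Inserting this and $h_2=2\gamma_0+\sigma_1-h_1$ into $6h_2+13h_3\prec12\gamma_2$, we obtain
\begin{equation}\label{19}
19h_1\succ(2j+13)\gamma_0+6\sigma_1+13\tau_0 .
\end{equation}
Comparison with \eqref{sq} gives $99\sigma_1+91\tau_0\prec(23-14j)\gamma_0$. Hence $j=1$, so that \eqref{good} holds, and
\begin{equation}\label{small}
99\sigma_1+91\tau_0\prec9\gamma_0 .
\end{equation}
As $\sigma_1\gtrsim\tau_1=2\tau_0$, this implies $13\tau_0<\gamma_0$.

Assume that $k+1$ is irregular, and mark with a prime the quantities given by Lemma \ref{key} at that index. We have $\gamma_2=3\gamma_0$, $\omega'\simeq2G'+3j'\tau_0$ and $z'+2G'\lesssim h_2$. Also, $x'+y'\ge B_3+C_2\ge2G'-B_2\gtrsim2G'-\sigma_1$. Therefore (b) gives
$$
12h_2+\sigma_1\succ6h_3+3j'(\gamma_0-13\tau_0)\ge6h_3+3\gamma_0-39\tau_0 .
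$$
By \eqref{sq} and \eqref{h13}, it follows that $3\gamma_0+13\sigma_1+33\tau_0\succ6h_1$. With \eqref{19} and \eqref{small}, we get
$$
211\sigma_1+549\tau_0\succ33\gamma_0\succ363\sigma_1+333\tau_0 .
$$
This contradicts $\sigma_1\gtrsim2\tau_0$. So $k+1$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Lemmas \ref{inf} and \ref{after} and induction, every large irregular index follows a regular one, and so satisfies \eqref{good} or \eqref{bad}. We have $\tau_k/\gamma_k=\tau_{k-1}/\gamma_{k-1}$ if $k$ is regular, and also if $k$ satisfies \eqref{good}. Once \eqref{bad} has occurred, this quotient therefore stays below $1/13$, and \eqref{bad} cannot occur again.

Take $k_0$ large, with $k_0+1$ regular, and put $t=t_{k_0}\in\cT$. We have shown that $t_{k_0+k}=M_k(t)$ for all $k\ge0$, where $\bM$ is admissible. From $r_kr_{k+1}=1-t_k$ we get
$$
r_{k_0+k}^{(-1)^k}=r_{k_0}F_k(t),\qquad k\ge0 .
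$$
The left-hand side is $q_{k_0+k}^{\pm1}$, with a sign independent of $k$. Hence $\xi^{\pm1}=r_{k_0}\Pi(\bM,t)$. Finally, $\gamma_{k_0+k}=n_k\log|t|_p^{-1}$, and $h_{k_0+k}\sim H_k$ by Lemma \ref{height}. Thus \eqref{exp} gives $\htmu(\xi)=\hW(\bM,t)$.
\end{proof}

\section{End of the proof of Theorem \ref{main}, and proofs of the corollaries}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\xi=\Pi(\bM,t)$. In this proof, put $q_k=F_k(t)$, $h_k=h(q_k)$, $\gamma_k=\gamma(q_k)=n_k\log|t|_p^{-1}$ and $E_k=E(q_k)$. By Lemma \ref{height}, there is $\eps>0$ such that $E_k\ge(2+\eps)h_{k+1}$ for large $k$. Hence
$$
2\gamma_k\ge3\gamma_{k-1}\ge(3+\eps)h_k .
$$
This shows that $\xi$ is irrational, and that $E_k\ge(2+\eps)h_k$.

If $h_{k-1}<h_k$ and $h_{k+1}\le h_k$ for a large $k$, then $q_{k-1},q_k,q_{k+1}$ contradict Lemma \ref{three} with $H=h_k$. As $h_k$ tends to infinity, it is therefore ultimately increasing. Now $q_k$ and $q_{k+1}$ both satisfy the inequalities of Lemma \ref{three} with $H=h_{k+1}$, so no other rational number does. Hence $\cE(H)=E_k$ for $h_k\le H<h_{k+1}$. Thus the $q_k$ are ultimately the best approximations to $\xi$, and we conclude by \eqref{exp} and Lemma \ref{height}.
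\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
By (i) and (ii), it remains to show that the spectrum contains $[2,19/6]$. The values $2$ and $3$ were recalled in Section 1. The interval $(2,3)$ is covered by Theorem \ref{dim}, which is proved independently in the next section.

Put $f_m(s)=(1-s)/m$ and $J=[1/7,3/7]$. Then
$$
f_4(J)\cup f_3(J)\cup f_2(J)=[\tfrac17,\tfrac3{14}]\cup[\tfrac4{21},\tfrac27]\cup[\tfrac27,\tfrac37]=J,\qquad f_3(f_5(J))\subset J .
$$
Let $\beta\in[4/35,1/7]$, so that $1-5\beta\in J$. For each $n$, there is a word $\mathbf w_n$ of length $n$ over $\{2,3,4\}$ such that the corresponding maps, applied successively, send $J$ onto an interval containing $1-5\beta$. This interval has length less than $2^{-n}$. Take for $(m_k)$ the sequence
$$
3,\ \mathbf w_1,\ 5,\ 3,\ \mathbf w_2,\ 5,\ 3,\ \mathbf w_3,\ 5,\ 3,\ \ldots
$$
In \eqref{beta}, the $\beta_k$ with $m_k=5$ tend to $\beta$, and all other $\beta_k$ with $k\ge1$ lie in $J$. Hence $\cB\supset[4/35,1/7]$. By \eqref{reg}, $\hW$ takes every value in
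$$
\bigl[2+\tfrac{35}{31}(2\theta-1),\ 2+\tfrac76(2\theta-1)\bigr]
$$
for each $\theta>1/2$ in $\Theta$. As $\Theta$ is dense in $(0,1]$ and contains $1$, these intervals cover $(3,19/6]$. We conclude by (ii).
\end{proof}

\begin{proof}[Proof of Corollaries \ref{joint} and \ref{top}]
Let $13/6<v<\htmu(\xi)-1$, and assume that there are infinitely many irregular indices. The large ones satisfy $\gamma_1=2\gamma_0$ and \eqref{good}. By \eqref{exp} and $h_i+h_{i+1}\gtrsim\gamma_i$, we have at these indices
\begin{align*}
2\gamma_0&\ge h_0+vh_1\gtrsim\gamma_0+(v-1)h_1,\\
6\gamma_0=2\gamma_2&\ge h_2+vh_3\gtrsim(2+3v)\gamma_0-(v+1)h_1 .
\end{align*}
Hence $(3v-4)(v-1)\le v+1$, which gives $1+v\le(7+\sqrt7)/3$. So, if $\htmu(\xi)>(7+\sqrt7)/3$, the sequence $\bM$ in Theorem \ref{main}(i) can be chosen to use only (R1). With Theorem \ref{main}(ii) and \eqref{reg}, this proves the first claim of Corollary \ref{joint}.

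If $m_k\ge m$ infinitely often, then \eqref{beta} gives $\beta\le(1-\beta)/m$, and \eqref{reg} gives $\hW\le3+1/m$. So $\hW>13/4$ forces $m_k\in\{2,3\}$ for large $k$. Then $\beta$ lies in the attractor of the maps $f_2,f_3$, which has measure zero because $1/2+1/3<1$. As $\Theta$ is countable, the second claim follows.

Likewise, $\hW>10/3$ forces $m_k=2$ for large $k$. Replacing $t$ by a power, we may assume that $M_k=Z^{2^k}$ for all $k$. Then $\beta=1/3$, $\hW=3\theta+1/2$, $W=6\theta$ and $\Pi(\bM,t)=\prod_k(1+t^{4^k})$. Inverses give nothing new, since $\Pi(\bM,t)\Pi(\bM,t^2)=1/(1-t)$. The values $3\theta+1/2$ with $\theta\in\Theta$, $\theta>5/6$, belong to the spectrum. They are dense in $[3,7/2]$, and $t=p$ gives $7/2$. This proves Corollary \ref{top}.
\end{proof}

\section{Proofs of Theorem \ref{dim} and Theorem \ref{pair}}

\begin{proof}[Proof of Theorem \ref{dim}]
Let $2<w<3$. Differentiation shows that
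$$
\max_{\nu>w}\frac{(3-w)\nu-2}{\nu(\nu-w)}=D(w),
$$
the maximum being attained at $\nu^*=\bigl(2+\sqrt{2(w-1)(w-2)}\bigr)/(3-w)$. The function $D$ is continuous and strictly decreasing on $[2,3]$.

We begin with the upper bound. Fix $w\le\nu_1<\nu_2$, and consider the units $\xi$ with $\htmu(\xi)>w$ and $\nu_1<\tmu(\xi)<\nu_2$. By \eqref{exp}, there is $k_0$ such that
$$
h_k+(w-1)h_{k+1}\le2\gamma_k\le\nu_2h_k,\qquad k\ge k_0 .
$$
Splitting our set into countably many parts, we may fix $k_0$ and $q_{k_0}$.

We have $2\gamma_k\ge wh_k$. By \eqref{det2}, the numbers $\log|q_k|$ with $H\le h_k\le(w+2)H/4$ are at distance $\gg H$ from each other when $H$ is large. So there are $O(1)$ of them, and $k-k_0\ll\log h_k$.

Write $s_+=\max\{s,0\}$, and put
$$
\lambda=\frac{\nu_2-1}{w-1},\qquad \kappa=\frac{((3-w)\lambda-1)_+}{\lambda-1}=\frac{((3-w)\nu_2-2)_+}{\nu_2-w}\le\nu_2D(w).
$$
The ratio $h_{i+1}/h_i$ lies in $[1,\lambda]$, and the convex function $s\mapsto((3-w)s-1)_+$ vanishes at $1$. Therefore
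\begin{equation}\label{conv}
2(h_{i+1}-\gamma_i)_+\le\bigl((3-w)h_{i+1}-h_i\bigr)_+\le\kappa(h_{i+1}-h_i).
\end{equation}

For a large integer $n$, we count the chains $q_{k_0},\dots,q_k$ which arise in this way and satisfy $\gamma_k=n\log p\ge\nu_1h_k/2$. They have length $O(\log n)$. So there are $p^{o(n)}$ possibilities for the sequence of the pairs $(\lceil h_i\rceil,\gamma_i)$. Fix such a sequence. By Lemma \ref{count}, there are $\ll n\exp((h_{i+1}-\gamma_i)_+)$ choices for $q_{i+1}$ once $q_i$ is known. By \eqref{conv}, the total number of chains is at most $p^{n(\kappa/\nu_1+o(1))}$.

For infinitely many $n$, the number $\xi$ lies within $p^{-n}$ of the last term of such a chain. Our set thus has dimension at most $\kappa/\nu_1\le(\nu_2/\nu_1)D(w)$. We can cover $(w,\infty)$ by countably many intervals $(\nu_1,\nu_2)$ with $\nu_2/\nu_1$ arbitrarily close to $1$, and the set where $\tmu=\infty$ has dimension zero. Hence $\dim\{\htmu>w\}\le D(w)$. By continuity,
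\begin{equation}\label{up}
\dim\{\xi:\htmu(\xi)\ge w\}\le D(w),\qquad 2<w\le3 .
\end{equation}

For the lower bound, let $2<w<3$ and $\lambda=(\nu^*-1)/(w-1)$. Then $\lambda>\nu^*/2>1$. Consider the random number $\xi=1+\sum_{i\ge1}a_ip^i$, where $a_i=0$ if $\lambda^k\le i<\nu^*\lambda^k/2$ for some $k\ge1$, and the other digits are independent and uniform in $\{0,\dots,p-1\}$. It is almost surely irrational. Its truncations are integers $q$ with $h(q)\le(\lambda^k+1)\log p$ and $2\gamma(q)\ge\nu^*\lambda^k\log p$. Hence $\htmu(\xi)\ge1+(\nu^*-1)/\lambda=w$.

The positions of the free digits have lower density
$$
\frac{2\lambda-\nu^*}{\nu^*(\lambda-1)}=D(w).
$$
So every ball of radius $p^{-n}$ has probability at most $p^{-n(D(w)-o(1))}$, and every set of dimension less than $D(w)$ has probability zero. By \eqref{up}, this applies to $\{\htmu\ge w+1/m\}$ for each $m\ge1$. Thus $\{\htmu=w\}$ has probability one, and its dimension is at least $D(w)$.
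\end{proof}

\begin{proof}[Proof of Theorem \ref{pair}]
In this proof, the logarithms defining $h$ and $\gamma$ are taken to the base $p$. Put
$$
s_k=k!,\qquad U_k=p^{s_k/u},\qquad V_k=p^{s_k(2/v-1/u)},
$$
so that $1\le V_k\le U_k$. Start at a large index $k_0$ with $x_{k_0}=y_{k_0}=1$. For $k>k_0$, choose $y_k$ uniformly among the integers in $[V_k,3V_k]$ prime to $p$. Then choose $x_k$ uniformly among the integers in $[U_k,3U_k]$ with $x_k/y_k\equiv x_{k-1}/y_{k-1}$ modulo $p^{s_{k-1}}$. The fractions $x_k/y_k$ converge to a unit $\xi$, and $\xi\equiv x_k/y_k$ modulo $p^{s_k}$. Conditionally on the choices made before step $k$:
\begin{itemize}
\item[(P1)] each value of $(x_k,y_k)$ has probability $\ll p^{s_{k-1}}/(U_kV_k)$;
\item[(P2)] for $s_{k-1}\le N\le s_k/u$, each value of $\xi$ modulo $p^N$ has probability $\ll p^{s_{k-1}-N}$.
\end{itemize}
By (P1), the probability that $\gcd(x_k,y_k)>p^{2s_{k-1}}$ is $\ll p^{-s_{k-1}}$. By (P2) at step $k+1$, the probability that $\gamma(x_k/y_k)\ge s_k+k$ is $\ll p^{-k}$. By the Borel--Cantelli lemma, the reduced fractions $x_k/y_k$ almost surely contribute exactly the exponents $u$ and $v$ to $\mu(\xi)$ and $\tmu(\xi)$.

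It remains to control the other fractions. Fix $\eps>0$. For a large integer $H$, define $k$ by $s_{k-1}<(1+\eps)H\le s_k$. Let $\mathcal A_H$ be the event that some $q=x/y\ne x_k/y_k$ satisfies $h(q)\le H$ and $\gamma(q)\ge(1+2\eps)H$.

If $\lceil(1+2\eps)H\rceil\le s_k/u$, then Lemma \ref{count} and (P2) show that $\mathcal A_H$ has probability
$$
\ll H(1+p^{H-s_{k-1}})\,p^{s_{k-1}-(1+2\eps)H}\ll Hp^{-\eps H}.
$$

Otherwise $H\asymp s_k$. Put $N=\lceil(1+\eps)H\rceil\le s_k$. The event $\mathcal A_H$ implies that $x_ky-xy_k=mp^N$ for some nonzero integer $m$. The pair $(x,y)$ lies in one of $O(H)$ rectangles $|x|\le U$, $|y|\le V$, with $U,V\ge1$ and $UV\ll p^H$. Suppose that $U_kV\ge UV_k$; the other case is symmetric. There are $\ll UV_k\cdot U_kVp^{-N}$ choices for $(x,y_k,m)$. Each of them determines the nonzero integer $x_ky$, and so leaves $p^{o(H)}$ choices for $x_k$, by the divisor bound. By (P1), the event $\mathcal A_H$ has probability at most $p^{-\eps H+o(H)}$.

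Almost surely, for every rational $\eps>0$, only finitely many $\mathcal A_H$ occur. Then $\xi$ is irrational, and the fractions other than the $x_k/y_k$ satisfy $\gamma(q)\le(1+o(1))h(q)$. They contribute at most $2$ to each exponent, so $\mu(\xi)=u$ and $\tmu(\xi)=v$.
\end{proof}

\end{document}
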